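\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\hf}{Hf}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\inlaw}{\stackrel{\mathrm{d}}{=}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Pfaffian zeros of Gaussian analytic functions:\\
an elliptic family and its characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $0<k<\infty$, the real and complex zeros of the Gaussian analytic function with covariance $\cn(z-w,k)$ jointly form a Pfaffian point process. The case $k=1$ is the power series with i.i.d.\ real Gaussian coefficients, treated by Forrester and by Matsumoto and Shirai. Conversely, up to time change and normalization, these are the only nondegenerate real-analytic Gaussian processes whose real zeros obey a Pfaffian formula of the Matsumoto--Shirai type. For $k\ne1$ we also describe the imaginary parts of the zeros by independent random variables.
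\end{abstract}

\section{Introduction}

Since the work of Kac \cite{Kac}, correlation functions for zeros of Gaussian functions have been expressed as Gaussian integrals, but these integrals can rarely be evaluated. Peres and Vir\'ag \cite{PV} found an exception: the zeros of the power series with i.i.d.\ complex Gaussian coefficients are determinantal, and their moduli are distributed as a set of independent random variables. Krishnapur \cite{Kri} obtained a determinantal process for matrix coefficients as well. In the scalar case there is no room for more. Abreu \cite{Ab} recently showed that the Peres--Vir\'ag function is essentially the only complex Gaussian analytic function whose zeros are determinantal with a Hermitian kernel. For Gaussian Laurent series on an annulus, Katori and Shirai \cite{KS} found that each correlation function is instead a permanent times a determinant.

The real counterpart is the series
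\[
f(z)=\sum_{j\ge0}a_jz^j
\]
with i.i.d.\ real standard Gaussian $a_j$. Matsumoto and Shirai \cite{MS} proved that its real zeros and its complex zeros are Pfaffian point processes, and that its sign moments and absolute moments are Pfaffians. Forrester \cite{F} reached the zero correlations independently through truncated orthogonal matrices. His result includes the mixed real--complex correlations and allows matrix coefficients. The Pfaffian structure has since been used to study persistence probabilities \cite{PS,FTZ,DC}. As far as we know, $f$ has remained the only scalar Gaussian analytic function of infinite rank known to have Pfaffian zeros.

Here we show that $f$ is one member of a one-parameter family, and that this family cannot be enlarged. In the coordinate $\tanh z$, the correlation of $f$ is $\sech(z-w)=\cn(z-w,1)$. We extend the Pfaffian formulas of \cite{MS}, and the mixed correlations of $f$, to the covariance $\cn(z-w,k)$ for all $k>0$. For $k\neq1$ the functions are self-inversive Laurent series on an annulus. We then prove that no other nondegenerate real-analytic Gaussian process has a Pfaffian kernel of the form found in \cite{MS}. Stationarity is not assumed. This converse concerns kernels of that particular form, and we do not classify arbitrary Pfaffian kernels. Nor do we treat matrix coefficients.

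As in \cite{PV,MS}, we begin by conditioning on zeros. The conditioning identity we need is a case of the McCullough--Shen formula \cite{McS}, whose probabilistic use is due to \cite{KS}. In general each new zero changes a parameter of the covariance. In our situation a second zero undoes the change made by the first. Together with Plackett's identity \cite{Pl}, this gives a differential recursion for sign moments, which we solve from its values at coinciding points, in the spirit of Tribe and Zaboronski \cite{TZ}. The Pfaffian--Hafnian identity of Ishikawa, Kawamuko and Okada \cite{IKO}, on which \cite{MS} relies, is not needed, and an elliptic version of it comes out as a corollary. The converse rests on Ax's theorem \cite{Ax} on functional transcendence.

Section 2 contains the statements, and Section 3 collects known tools. Section 4 deals with conditioning and derivatives of sign moments. The theorems are proved in Sections 5--8.

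\section{Results}

\subsection{Elliptic functions}

We write $\pf$ and $\hf$ for the Pfaffian and the Hafnian, and $\ii=\sqrt{-1}$. Fix $k\in(0,\infty)$, and let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k$ \cite[Ch.~22]{WW}. For $k=1$ they are $\tanh,\sech,\sech$. For $k>1$ they are given by
\[
\sn(u,k)=k^{-1}\sn(ku,k^{-1}),\quad \cn(u,k)=\dn(ku,k^{-1}),\quad \dn(u,k)=\cn(ku,k^{-1}).
\]
The usual derivative and addition formulas hold for all $k$. In terms of the complete elliptic integrals $K,K'$, put
\[
(L,H)=\begin{cases}(2K(k),\,K'(k))&k<1,\\ (\infty,\,\pi/2)&k=1,\\ (2K(k^{-1})/k,\,K'(k^{-1})/k)&k>1.\end{cases}
\]
The three functions are holomorphic in $|\Im u|<H$. In that strip $\sn$ vanishes exactly on $L\mathbb Z$, read as $\{0\}$ if $k=1$. Moreover $\sn u>0$ for $0<u<L$, and $\sn(\ii v)/\ii>0$ for $0<v<H$. With $\am u=\int_0^u\dn$, we set
\begin{align*}
D(u)&=k^2\sn u\cn u=-\dn'u,\\
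A(u)&=\sgn(u)\arcsin(\cn u)=\tfrac{\pi}{2}\sgn u-\am u\qquad(-L<u<L).
\end{align*}

For $k\ne1$, let $\Lambda=\frac{2\pi}{L}\mathbb Z$ if $k<1$ and $\Lambda=\frac{2\pi}{L}(\mathbb Z+\frac12)$ if $k>1$. Let $\Lambda'=\Lambda+\frac\pi L$. The classical Fourier expansions read
\begin{equation}\label{fourier}
\dn u=\frac{\pi}{L}\sum_{\omega\in\Lambda}\frac{e^{\ii\omega u}}{\cosh\omega H},\qquad
\cn u=\frac{\pi}{kL}\sum_{\omega\in\Lambda'}\frac{e^{\ii\omega u}}{\cosh\omega H}.
\end{equation}

\subsection{The Gaussian functions}

For $k\neq1$ we define, on the strip $S=\{|\Im z|<H/2\}$,
\[
X(z)=X_k(z)=\Big(\frac{\pi}{kL}\Big)^{1/2}\sum_{\omega\in\Lambda'}\frac{\xi_\omega\,e^{\ii\omega z}}{\sqrt{\cosh\omega H}}.
\]
Here the $\xi_\omega$ with $\omega\ge0$ are independent, $\xi_\omega$ is standard complex Gaussian for $\omega>0$, $\xi_0$ (if present) is standard real Gaussian, and $\xi_{-\omega}=\overline{\xi_\omega}$. In the variable $\zeta=e^{2\pi\ii z/L}$ this is a Laurent series on an annulus, multiplied by $\zeta^{1/2}$ when $k<1$. For $k=1$ we put $X(z)=f(\tanh z)/\cosh z$; note that $\tanh$ maps $S$ onto the unit disc.

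For every $k$, the function $X$ is holomorphic on $S$ and real on $\mathbb R$. So is its companion $X^*(z)=X_{1/k}(kz)$, and
\[
E[X(z)X(w)]=\cn(z-w),\qquad E[X^*(z)X^*(w)]=\dn(z-w).
\]
We write $Y_N=X$ for even $N$ and $Y_N=X^*$ for odd $N$.

The zero set of $X$ is invariant under conjugation and, if $k\ne1$, under translation by $L$. We therefore count real zeros in $I=[-L/2,L/2)$, with $I=\mathbb R$ if $k=1$, and complex zeros in $S_+=\{z:\Re z\in I,\ 0<\Im z<H/2\}$.

\subsection{Zero correlations}

For $s,t\in I$ and $z,w\in S_+$, define
\begin{align*}
\KK(s,t)&=\begin{pmatrix}D(s-t)&\dn(s-t)\\-\dn(s-t)&A(t-s)\end{pmatrix},\\
\KK(s,z)=-\KK(z,s)^{\mathrm t}&=\begin{pmatrix}D(s-z)&D(s-\bar z)\\-\dn(s-z)&-\dn(s-\bar z)\end{pmatrix},\\
\KK(z,w)&=\begin{pmatrix}D(z-w)&D(z-\bar w)\\D(\bar z-w)&D(\bar z-\bar w)\end{pmatrix}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $0<k<\infty$, and let $\rho_{a,b}$ be the joint correlation function of $a$ real and $b$ complex zeros of $X$, with respect to length on $I$ and area on $S_+$. For $x_1,\dots,x_a\in I$ and $x_{a+1},\dots,x_{a+b}\in S_+$,
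\[
\rho_{a,b}(x_1,\dots,x_{a+b})=\frac{1}{\pi^a(\pi\ii)^b}\,\pf\big(\KK(x_i,x_j)\big)_{i,j=1}^{a+b}.
\]
\end{theorem}

For $k=1$, after the substitution $\tanh z$, the cases $b=0$ and $a=0$ are Theorems 2.1 and 2.7 of \cite{MS}, and the mixed case is in \cite{F}. For general $k$ we get, for instance, $\rho_{1,0}=1/\pi$ and
\[
\rho_{2,0}(t,t+u)=\frac{k^2}{\pi^2}\,\sn u\,\big(\sn u+\cn u\,\arcsin(\cn u)\big)\qquad(0<u<L).
\]
This behaves like $k^2u/2\pi$ as $u\downarrow0$, while $\rho_{1,0}$ does not depend on $k$. Hence different values of $k$ give real zero processes that are not time changes of one another.

\subsection{Pfaffian formulas for moments}

A single formula covers all mixed moments of values and signs. For $\bm w=(w_1,\dots,w_N)$ put $M(\bm w)=\prod_{i<j}\sn(w_i-w_j)$.

\begin{theorem}\label{thm:moment}
Let $N,a\ge0$ with $N+a$ even, and let $n=\lfloor N/2\rfloor$. For $\bm w\in S^N$ and real $s_1<\dots<s_a<s_1+L$,
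\begin{multline}\label{moment}
k^{n(n+1)}M(\bm w)\,E\Big[\prod_{i=1}^NY_N(w_i)\prod_{l=1}^a\sgn Y_N(s_l)\Big]\\
=\Big(\frac2\pi\Big)^{a/2}\pf\begin{pmatrix}(D(w_i-w_j))_{i,j}&(\dn(w_i-s_m))_{i,m}\\(-\dn(s_l-w_j))_{l,j}&(A(s_m-s_l))_{l,m}\end{pmatrix}.
\end{multline}
\end{theorem}

\begin{corollary}\label{cor:moment}
Let $t_1<t_2<\cdots$ lie in $I$, and let $w_1,w_2,\ldots\in S$. Then
\begin{gather}
E[\sgn X(t_1)\cdots\sgn X(t_{2n})]=\Big(\frac2\pi\Big)^n\pf\big(A(t_j-t_i)\big)_{i,j=1}^{2n},\label{sign}\\
E|Y_N(t_1)\cdots Y_N(t_N)|=\Big(\frac2\pi\Big)^{N/2}\frac{\pf(\KK(t_i,t_j))_{i,j=1}^N}{k^{n(n+1)}|M(\bm t)|}\qquad(n=\lfloor N/2\rfloor),\label{abs}\\
k^{n(n+1)}M(\bm w)\hf\big(\cn(w_i-w_j)\big)_{i,j=1}^{2n}=\pf\big(D(w_i-w_j)\big)_{i,j=1}^{2n}.\label{haf}
\end{gather}
\end{corollary}

Since $X^*$ is a rescaling of $X_{1/k}$, formula \eqref{abs} gives the absolute product moments of every order for every member of the family. At $k=1$ the three formulas reduce to Theorems 2.6 and 2.5 of \cite{MS} and to the identity of \cite{IKO}.

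\subsection{Characterization of the family}

Let $\Phi(s,t)$ be a smooth antisymmetric function on $U\times U$, where $U$ is an open interval. We call
\[
\KK_\Phi(s,t)=\begin{pmatrix}-\partial_s\partial_t\Phi&-\partial_s\Phi\\-\partial_t\Phi&\frac\pi2\sgn(t-s)-\Phi\end{pmatrix}
\]
a kernel of \emph{derived form}, borrowing the term from \cite{FTZ}. The real-zero kernel of \cite{MS} has this form. So does $\KK(s,t)$, with $\Phi=\am(t-s)$.

\begin{theorem}\label{thm:converse}
Let $Z$ be a centered real Gaussian process on $U$ with real-analytic covariance and real-analytic paths, and let $c(s,t)$ be its correlation function. Assume that $(Z(t),Z'(t))$ is nondegenerate for every $t$, and that $(Z(t_1),\dots,Z(t_4))$ is nondegenerate for any four distinct points. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $\Phi$, the zeros of $Z$ have the correlation functions $\rho_n=\pi^{-n}\pf(\KK_\Phi(t_i,t_j))_{i,j=1}^n$, $n\ge1$.
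\item[(ii)] For all $t_1<t_2<t_3<t_4$, the signs $\sigma_i=\sgn Z(t_i)$ satisfy
\[
E[\sigma_1\sigma_2\sigma_3\sigma_4]=E[\sigma_1\sigma_2]E[\sigma_3\sigma_4]-E[\sigma_1\sigma_3]E[\sigma_2\sigma_4]+E[\sigma_1\sigma_4]E[\sigma_2\sigma_3].
\]
\item[(iii)] There are $k\in(0,\infty)$ and a real-analytic $\varphi$ with $\varphi'>0$, mapping $U$ onto an interval of length at most $L$, such that
\[
c(s,t)=\cn(\varphi(t)-\varphi(s),k).
\]
\end{enumerate}
\end{theorem}

\subsection{Imaginary parts of the zeros}

The next theorem is an analogue of the description of the moduli in \cite{PV}. Put $\Lambda_+=\Lambda\cap(0,\infty)$. Let $\chi=1$ if $k<1$ and $\chi=0$ if $k>1$.

\begin{theorem}\label{thm:heights}
Let $k\ne1$, and let $\eta_\omega\ge0$, $\omega\in\Lambda_+$, be independent with
\[
P(\eta_\omega\le y)=\frac{\cosh2\omega y}{\cosh\omega H}\qquad(0\le y\le H/2).
\]
Then
\[
\sum_{z\in S:\ \Re z\in I,\ X(z)=0}\delta_{\Im z}\ \inlaw\ \chi\delta_0+\sum_{\omega\in\Lambda_+}(\delta_{\eta_\omega}+\delta_{-\eta_\omega}).
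\]
In particular, the number of real zeros in $I$ is distributed as $\chi+2\sum_{\omega\in\Lambda_+}B_\omega$, where the $B_\omega$ are independent Bernoulli variables with means $\sech\omega H$.
\end{theorem}

\begin{corollary}\label{cor:persistence}
For $0<\kappa<1$, the centered stationary Gaussian process with covariance $\dn(s-t,\kappa)$ has no real zero with probability
\[
(1-\kappa)^{3/8}(1+\kappa)^{-1/8}.
\]
\end{corollary}

As $\kappa\to1$ this probability is asymptotic to $2e^{-3T/8}$, where $T=2K(\kappa)$ is the period. The rate agrees with the known persistence exponent $3/16$ of the covariance $\sech(t/2)$ \cite{DHP,PS,FTZ}.

\section{Plackett's identity, Pfaffians and Ax's theorem}

\subsection{Plackett's identity}

Let $(Z_1,\dots,Z_m)$ be a nondegenerate centered Gaussian vector with unit variances and correlations $c_{ij}$. Its density $p$ satisfies $\partial p/\partial c_{ij}=\partial^2p/\partial x_i\partial x_j$ for $i\neq j$ \cite{Pl}. Integrating by parts twice gives
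\begin{equation}\label{plackett}
\frac{\partial}{\partial c_{ij}}E\Big[\prod_l\sgn Z_l\Big]=\frac{2}{\pi\sqrt{1-c_{ij}^2}}\,E\Big[\prod_{l\ne i,j}\sgn Z_l\ \Big|\ Z_i=Z_j=0\Big].
\end{equation}
For $m=2$ this yields $E[\sgn Z_1\sgn Z_2]=\frac2\pi\arcsin c_{12}$.

\subsection{Three facts on Pfaffians}

Let $B=(b_{ij})$ be skew symmetric of size $2n$.

(P1) If rows $i$ and $i+1$ agree outside columns $i$ and $i+1$, then $\pf B$ is $b_{i,i+1}$ times the Pfaffian with these two rows and columns deleted.

(P2) Hadamard's inequality gives $|\pf B|\le(2n)^{n/2}\max|b_{ij}|^n$.

(P3) Let $\nu$ be a finite complex measure and $\KK$ a bounded $2\times2$ kernel with $\KK(x,y)=-\KK(y,x)^{\mathrm t}$. By (P2), the Fredholm Pfaffian
\[
P(\lambda)=\sum_{n\ge0}\frac{(-\lambda)^n}{n!}\int\pf(\KK(x_i,x_j))_{i,j=1}^n\,d\nu^{\otimes n}
\]
is entire. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $T=\KK J^{-1}$. Then, for small $\lambda$,
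\[
2\log P(\lambda)=-\sum_{n\ge1}\frac{\lambda^n}{n}\int\tr\big[T(x_1,x_2)\cdots T(x_n,x_1)\big]\,d\nu^{\otimes n}.
\]
This is the power series form of $\pf(J-\lambda\KK)^2=\det(1-\lambda\KK J^{-1})$; see \cite[\S8]{Ra}.

\subsection{Ax's theorem}

Let $y_1,\dots,y_n$ be complex-valued analytic functions on an interval that are linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\mathbb C$ \cite{Ax}.

\section{Conditioning and derivatives of sign moments}

The values $X(w_i)$ and $X'(w_i)$ at points of $S$ that are distinct modulo $L$ are linearly independent random variables. Indeed, a linear relation would give $\sum_i(\alpha_i+\beta_i\omega)e^{\ii\omega w_i}=0$ for all $\omega\in\Lambda'$ (for all real $\omega$ if $k=1$), and this forces $\alpha_i=\beta_i=0$. We use this nondegeneracy without further comment.

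\subsection{Conditioning on zeros}

Let $\bm w\in S^N$ consist of $a$ real points and $b$ conjugate pairs, all distinct modulo $L$. Let $p_{\bm w}$ be the density of the $N$-dimensional real Gaussian vector formed by the values of $X$ at the real points, and by the real and imaginary parts of $X$ at one point of each pair. Put
\[
n=\lfloor N/2\rfloor,\qquad \delta_N=\prod_{j=0}^{N-1}k^{\lfloor j/2\rfloor},\qquad\text{so that}\quad k^{nN}/\delta_N=k^{n(n+1)}.
\]

\begin{lemma}\label{lem:cond}
We have $p_{\bm w}(0)=(2\pi)^{-a/2}\pi^{-b}\,(\delta_N|M(\bm w)|)^{-1}$ and
\[
\big(X\mid X(w_1)=\dots=X(w_N)=0\big)\ \inlaw\ k^n\prod_{i=1}^N\sn(\cdot-w_i)\,Y_N.
\]
Under this identification, $\prod_iX'(w_i)$ becomes
\[
k^{nN}(-1)^{N(N-1)/2}M(\bm w)^2\prod_iY_N(w_i).
\]
\end{lemma}

\begin{proof}
The addition formulas imply
\begin{align*}
\cn(x-y)-\cn x\cn y&=\sn x\sn y\,\dn(x-y),\\
\dn(x-y)-\dn x\dn y&=k^2\sn x\sn y\,\cn(x-y).
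\end{align*}
Start with $C(z,z')=\cn(z-z')$, and apply the elimination step
\[
C(z,z')\mapsto C(z,z')-C(z,w)C(w,z')/C(w,w)
\]
at $w=w_1,w_2,\dots$ in turn. Using the two identities alternately, we find that after $j$ steps the kernel is
\[
B_j(z)B_j(z')E[Y_j(z)Y_j(z')],\qquad B_j(z)=k^{\lfloor j/2\rfloor}\prod_{i\le j}\sn(z-w_i).
\]
The pivots $B_j(w_{j+1})^2$ are nonzero, and their product is
\[
\det(\cn(w_i-w_j))=\delta_N^2M(\bm w)^2.
\]
Passing from a conjugate pair of values to their real and imaginary parts divides the modulus of this determinant by $4$. This gives $p_{\bm w}(0)$.

The final kernel is the Schur complement. It equals $E[R(z)R(z')]$, where $R(z)$ is $X(z)$ minus the linear combination of the $X(w_i)$ that makes $E[R(z)X(w_i)]=0$ for all $i$. Since $\bm w$ is closed under conjugation, $R$ is the residual of the regression of $X$ on the real Gaussian vector above. So $R$ has the required conditional law. Both $R$ and $B_NY_N$ are holomorphic, and on $\mathbb R$ they are real centered Gaussian processes with the same covariance. Hence they have the same law. The last assertion follows from $\sn0=0$ and $\sn'0=1$.
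\end{proof}

\subsection{The sign moments}

\begin{proposition}\label{prop:sign}
Formula \eqref{sign} holds whenever $t_1<\dots<t_{2n}<t_1+L$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\mathcal S$ for the left side of \eqref{sign}, and $\mathcal S_j$ for the same moment with $t_1$ and $t_j$ omitted.

By Lemma \ref{lem:cond}, conditioning on $X(t_1)=X(t_j)=0$ replaces $X$ by $k\sn(\cdot-t_1)\sn(\cdot-t_j)X$. Among the remaining points $t_l$, the multiplier is negative exactly for the $j-2$ indices with $1<l<j$. Hence \eqref{plackett} gives
\[
\frac{\partial\mathcal S}{\partial t_1}=\frac2\pi\sum_{j=2}^{2n}(-1)^j\,\frac{\partial A(t_j-t_1)}{\partial t_1}\,\mathcal S_j.
\]
Expanding the Pfaffian along its first row and using the induction hypothesis, we see that the two sides of \eqref{sign} have the same derivative in $t_1$. As $t_1\uparrow t_2$, the left side tends to $\mathcal S_2$. So does the right side, by (P1), $A(0+)=\pi/2$ and the induction hypothesis.
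\end{proof}

\subsection{Derivatives}

The following is a version of \cite[Lemma 4.1]{MS}. We include an elementary proof.

\begin{lemma}\label{lem:deriv}
Let $w_1<\dots<w_N<s_1<\dots<s_a$ lie in a real interval of length less than $L$, with $N+a$ even. Put $G=\prod_l\sgn X(s_l)$. Then
\[
\frac{\partial^N}{\partial w_1\cdots\partial w_N}E\Big[G\prod_i\sgn X(w_i)\Big]=2^Np_{\bm w}(0)\,E\Big[G\prod_iX'(w_i)\ \Big|\ X(\bm w)=0\Big].
\]
\end{lemma}

\begin{proof}
By nondegeneracy,
\[
g(\bm w,\bm x)=p_{\bm w}(\bm x)\,E\Big[G\prod_iX'(w_i)\ \Big|\ X(\bm w)=\bm x\Big]
\]
is jointly continuous. Replace each $\sgn X(w_i)$ by $\psi_\epsilon(X(w_i))$, where $\psi_\epsilon$ is smooth, nondecreasing, and equal to $\sgn$ outside $(-\epsilon,\epsilon)$. The derivative on the left then becomes $\int g(\bm w,\bm x)\prod_i\psi_\epsilon'(x_i)\,d\bm x$, which tends to $2^Ng(\bm w,0)$ locally uniformly in $\bm w$. So the identity holds in the sense of distributions. It holds pointwise because the undifferentiated expectation is smooth, by Proposition \ref{prop:sign}.
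\end{proof}

\section{Proof of Theorem \ref{thm:moment} and Corollary \ref{cor:moment}}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Fix the $s_l$. Both sides of \eqref{moment} are holomorphic in $\bm w\in S^N$. It therefore suffices to treat real $\bm w$ placed as in Lemma \ref{lem:deriv}, since such $\bm w$ form a nonempty open subset of $\mathbb R^N$.

For these points $\sn(s_l-w_i)>0$ and $(-1)^{N(N-1)/2}M(\bm w)=|M(\bm w)|$. By Lemma \ref{lem:cond}, the right side in Lemma \ref{lem:deriv} is therefore $(2/\pi)^{N/2}$ times the left side of \eqref{moment}.

The left side in Lemma \ref{lem:deriv} is computed from Proposition \ref{prop:sign}. In each term of a Pfaffian every index occurs in exactly one factor, so we may differentiate entry by entry. We have
\[
\partial_{w_i}A(s_m-w_i)=\dn(w_i-s_m),\qquad\partial_{w_i}\partial_{w_j}A(w_j-w_i)=D(w_i-w_j).
\]
The result is $(2/\pi)^{(N+a)/2}$ times the Pfaffian in \eqref{moment}, and the theorem follows.
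\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
Formula \eqref{sign} is Proposition \ref{prop:sign}. Formula \eqref{haf} is the case $a=0$ of \eqref{moment} combined with Wick's formula. For \eqref{abs}, take $a=N$ and $w_i=s_i=t_i$. Reordering the indices as $w_1,s_1,w_2,s_2,\dots$ turns the matrix into $(\KK(t_i,t_j))$. It multiplies the Pfaffian by $(-1)^{N(N-1)/2}$, which is the sign of $M(\bm t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Both sides are symmetric in the real points, so let these be $t_1<\dots<t_a$. Let $z_1,\dots,z_b$ be the distinct complex points, and put
\[
\bm w=(t_1,\dots,t_a,z_1,\bar z_1,\dots,z_b,\bar z_b),\qquad N=a+2b,\qquad n=\lfloor N/2\rfloor.
\]
Since $(X,X')$ is nondegenerate, all zeros are almost surely simple. We apply the Kac--Rice formula \cite[Theorem 6.2]{AW} to the map that sends $((t_i),(z_j))$ to $((X(t_i)),(X(z_j)))$. The modulus of its Jacobian is $\prod_{i\le N}|X'(w_i)|$. With Lemma \ref{lem:cond} we obtain
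\begin{align*}
\rho_{a,b}&=p_{\bm w}(0)\,E\Big[\prod_{i=1}^N|X'(w_i)|\ \Big|\ X(\bm w)=0\Big]\\
&=(2\pi)^{-a/2}\pi^{-b}k^{n(n+1)}|M(\bm w)|\,E\Big[\prod_{i=1}^NY_N(w_i)\prod_{l=1}^a\sgn Y_N(t_l)\Big].
\end{align*}
In the last step we used $Y_N(\bar z)=\overline{Y_N(z)}$.

Now apply Theorem \ref{thm:moment} with $s_l=t_l$, and move each index $s_l$ so that it follows $w_l$. The matrix becomes $(\KK(x_i,x_j))$, and the permutation has sign $(-1)^{a(a-1)/2}$. Thus
\[
\rho_{a,b}=\pi^{-a-b}(-1)^{a(a-1)/2}\,\frac{|M(\bm w)|}{M(\bm w)}\,\pf(\KK(x_i,x_j)).
\]
It remains to find the argument of $M(\bm w)$. The factors $\sn(t_i-t_j)$ with $i<j$ are negative. Each $\sn(z_j-\bar z_j)$ is a positive multiple of $\ii$. All other factors occur in conjugate pairs. Hence $M/|M|=(-1)^{a(a-1)/2}\ii^b$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:converse}}

We may normalize $Z$ to have unit variance. The implication (iii)$\Rightarrow$(i) is Theorem \ref{thm:main} after a change of variable, with $\Phi=\am(\varphi(t)-\varphi(s))$.

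\subsection{From zeros to signs}

We prove (i)$\Rightarrow$(ii). Consider words of even length whose letters are points $x\in U$ or marked points $\dot x$, written in weakly increasing order. To two letters at $x\le y$, taken in their order of appearance, assign the quantity $1-\frac2\pi\Phi(x,y)$, differentiated in each variable whose letter is marked. Let $\langle W\rangle$ be the Pfaffian of this array for the word $W$.

By (P1), $\langle V\,x\,x\,W\rangle=\langle VW\rangle$. Also $\frac{d}{dx}\langle V\,x\,W\rangle=\langle V\,\dot x\,W\rangle$. Therefore, for $s<t$,
\begin{align*}
\langle V\,s\,t\,W\rangle&=\langle VW\rangle-\int_s^t\langle V\,\dot x\,t\,W\rangle\,dx\\
&=\langle VW\rangle-\int_s^t\langle V\,\dot x\,x\;x\,t\,W\rangle\,dx.
\end{align*}
Apply the same identity to the last pair $x\,t$, and iterate. By (P2) the $n$th remainder is $O(C^nn^{n/2}/n!)$. Hence
\[
\langle V\,s\,t\,W\rangle=\sum_{n\ge0}(-1)^n\int_{s<x_1<\dots<x_n<t}\langle V\,\dot x_1x_1\cdots\dot x_nx_n\,W\rangle\,d\bm x.
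\]
By (i), $\langle\dot x_1x_1\cdots\dot x_nx_n\rangle=2^n\rho_n(x_1,\dots,x_n)$. Let $\mathcal N$ be the number of zeros in $B=[t_1,t_2]\cup[t_3,t_4]$. Using the expansion once for each interval gives
\[
\langle t_1t_2t_3t_4\rangle=\sum_{n\ge0}\frac{(-2)^n}{n!}\int_{B^n}\rho_n=E[(-1)^{\mathcal N}]=E[\sigma_1\sigma_2\sigma_3\sigma_4].
\]
The series converge absolutely by (P2), and the last equality holds because the zeros are almost surely simple. In the same way $\langle t_it_j\rangle=E[\sigma_i\sigma_j]$ for $i<j$. This proves (ii).

\subsection{Conditional correlations}

From now on assume (ii). Write $c_{ij}=c(t_i,t_j)$. Let $c_{34|12}$ be the correlation of $Z(t_3)$ and $Z(t_4)$ given $Z(t_1)=Z(t_2)=0$, and use similar notation for other conditionings. Put
\[
\alpha_{ij}=\arcsin c_{ij},\qquad \beta_{34|12}=\arcsin c_{34|12},\qquad \partial_i=\partial/\partial t_i.
\]
These functions are real analytic wherever the points are distinct.

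\begin{proposition}\label{prop:indep}
For $t_1<t_2<t_3<t_4$, the correlation $c_{34|12}$ does not depend on $t_1$ or $t_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: an arcsine that is algebraic.} Differentiating (ii) in $t_1$ by means of \eqref{plackett}, we get
\[
(\beta_{34|12}-\alpha_{34})\,\partial_1\alpha_{12}+(\beta_{24|13}+\alpha_{24})\,\partial_1\alpha_{13}+(\beta_{23|14}-\alpha_{23})\,\partial_1\alpha_{14}=0.
\]
A further differentiation in $t_2$ gives
\begin{multline}\label{alg}
(\beta_{34|12}-\alpha_{34})\,\partial_1\partial_2\alpha_{12}=-\partial_2\beta_{34|12}\,\partial_1\alpha_{12}\\
-\partial_2(\beta_{24|13}+\alpha_{24})\,\partial_1\alpha_{13}-\partial_2(\beta_{23|14}-\alpha_{23})\,\partial_1\alpha_{14}.
\end{multline}
Every arcsine on the right has been differentiated. So the right side is an algebraic function of the $c_{ij}$, the $\partial_1c_{1j}$ and the $\partial_2c_{2j}$.

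The analytic function $\partial_1\partial_2\alpha_{12}$ is not identically zero on $\{t_1<t_2\}$. Otherwise, since $\alpha_{12}\to\pi/2$ at the diagonal, we would have $c(s,t)=\cos(g(s)-g(t))$ for some $g$. This kernel has rank at most two, contrary to our assumption. Hence $\partial_1\partial_2\alpha_{12}\ne0$ almost everywhere.

Choose an open interval $U_0\subset U$ and a compact interval $U_1\subset U$ of positive length lying strictly to its right. For $t\in U_0$ consider the functions of $x\in U_1$
\[
u_t(x)=c(t,x),\qquad v_t(x)=\partial_tc(t,x).
\]
For $\bm t=(t_1,t_2,t_3)$ with $t_1<t_2<t_3$ in $U_0$, let $y_{\bm t}(x)$ be $\beta_{34|12}-\alpha_{34}$ evaluated at $t_4=x$. All these functions lie in the field of fractions of the analytic functions on $U_1$. By \eqref{alg} and $e^{\ii\arcsin r}=\sqrt{1-r^2}+\ii r$, we have the following.
\begin{quote}
$(*)$ If $\partial_1\partial_2\alpha_{12}\ne0$, then both $y_{\bm t}$ and $e^{\ii y_{\bm t}}$ are algebraic over $\mathbb C(u_{t_1},v_{t_1},u_{t_2},v_{t_2},u_{t_3})$.
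\end{quote}
We shall also use a simple observation. Finitely many functions on $U_1$ that depend analytically on parameters are linearly dependent exactly when their Gram determinant in $L^2(U_1)$ vanishes, and this determinant is analytic in the parameters.

\emph{Step 2: the field $\mathcal F=\mathbb C(u_t:t\in U_0)$ has finite transcendence degree.} Suppose not. Then some nine of the $u_t$ are algebraically independent. Applying the observation to the monomials of each bounded degree, we see that almost every nine of them are. Choose
\[
p_1<\dots<p_4<t_2<r_1<\dots<r_4\quad\text{in }U_0
\]
with this property, and such that $(*)$ applies to all $y_{ij}=y_{(p_i,t_2,r_j)}$. By $(*)$, the sixteen functions $\ii y_{ij}$ and their exponentials are algebraic over a field with $8+2+4=14$ generators. By Ax's theorem, $\sum m_{ij}y_{ij}$ is constant for some integers $m_{ij}$, not all zero.

Write $y_{ij}=\Psi_{ij}(u_{p_i},u_{t_2},u_{r_j})$. Here $\Psi_{ij}$ is $\beta_{34|12}-\alpha_{34}$ regarded as a function of free variables $c_{14},c_{24},c_{34}$, the other three correlations being fixed. Then $\exp(\ii\sum m_{ij}\Psi_{ij})$ is an algebraic function of nine variables, and it is constant along a curve that lies in no algebraic hypersurface. It is therefore constant near a point of that curve. (Otherwise, subtract the constant; the constant term of the minimal polynomial of the difference would be a nonzero polynomial vanishing on the curve.)

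Differentiating in the two variables that stand for $u_{p_i}$ and $u_{r_j}$ gives
\[
m_{ij}\,\frac{\partial^2\beta_{34|12}}{\partial c_{14}\,\partial c_{34}}\equiv0.
\]
Let $\Delta$ be the determinant of the $4\times4$ correlation matrix. The conditional covariance matrix of $Z(t_3),Z(t_4)$ has determinant $\Delta/(1-c_{12}^2)$, so
\[
\frac{\partial\beta_{34|12}}{\partial c_{34}}=\Big(\frac{1-c_{12}^2}{\Delta}\Big)^{1/2}.
\]
But $\Delta$ is a quadratic polynomial in $c_{14}$ with leading coefficient $-(1-c_{23}^2)\ne0$. Thus all $m_{ij}$ vanish, a contradiction.

\emph{Step 3: $v_t\in\mathcal F$ for all but countably many $t$.} Let $\bm g$ be a transcendence basis of $\mathcal F$. Say that $t$ has type $(d,e)$ if $Q(\bm g,u_t)=0$ for a nonzero polynomial $Q$ of degree at most $e$ in $\bm g$ and at most $d$ in the last variable. By the observation, for given $(d,e)$ either all $t$ or only countably many $t$ have this type. Every $t$ has some type, so some type is shared by all $t$. Choose such a type with $d$ minimal.

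The corresponding Gram matrix is analytic in $t$ and singular for all $t$. Cramer's rule gives an analytic null vector that is not identically zero. In other words $Q(t;\bm g,u_t)=0$, where $Q$ is a polynomial of this type whose coefficients are analytic in $t$ and not all identically zero.

Outside a countable set of $t$, the polynomial $Q(t;\cdot)$ is nonzero and $t$ has no type $(d',e')$ with $d'<d$. For such $t$, the derivative $Q_u$ in the last variable satisfies $Q_u(t;\bm g,u_t)\ne0$. Differentiating the relation in $t$ gives $v_t=-Q_t/Q_u\in\mathcal F$.

\emph{Step 4: conclusion.} By $(*)$ and Step 3, for all $\bm t$ outside a null set, $y_{\bm t}$ and $e^{\ii y_{\bm t}}$ are algebraic over $\mathcal F$. By Step 2 and Ax's theorem, the derivatives $y_{\bm t}'$ for these $\bm t$ span a finite-dimensional vector space over $\mathbb Q$. Such a space is countable. For fixed $x$, the analytic function $\bm t\mapsto y'_{\bm t}(x)$ thus takes countably many values outside a null set. It is therefore constant.

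Hence $\partial_1\partial_4\beta_{34|12}=\partial_2\partial_4\beta_{34|12}=0$ on an open set. By analyticity this holds on all of $\{t_1<t_2<t_3<t_4\}$. So the difference between the values of $\beta_{34|12}$ for two choices of $(t_1,t_2)$ is constant in $t_4$. It tends to $0$ as $t_4\downarrow t_3$, because both values tend to $\pi/2$.
\end{proof}

\subsection{Identification of the covariance}

We now prove (iii). The square $c_{34|12}^2$ is a quotient of analytic functions on $U^4$. So Proposition \ref{prop:indep} implies that $c_{34|12}$ is locally constant in $t_2$ at all quadruples of distinct points, in any order. By relabeling, the same is true of $c_{14|23}$ and $c_{13|24}$.

Let $R$ be the correlation matrix of $Z(t_1),Z(t_3),Z(t_4)$ given $Z(t_2)=0$. The three numbers above are the negatives of the off-diagonal entries of $R^{-1}$, after $R^{-1}$ is scaled to have unit diagonal. They therefore determine $R$, and so $c_{34|2}$ is locally constant in $t_2$.

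Changing notation, consider the squared correlation of $Z(s)$ and $Z(t)$ given $Z(r)=0$:
\begin{equation}\label{dst}
d(s,t)=\frac{(c(s,t)-c(r,s)c(r,t))^2}{(1-c(r,s)^2)(1-c(r,t)^2)}.
\end{equation}
The right side is a quotient of analytic functions of $r$ with vanishing derivative, so it does not depend on $r$. If $\Delta(r,s,t)$ is the determinant of the $3\times3$ correlation matrix, then
\[
\frac{1-d(s,t)}{1-c(s,t)^2}=\frac{\Delta(r,s,t)}{(1-c(r,s)^2)(1-c(r,t)^2)(1-c(s,t)^2)}.
\]
The right side is positive and symmetric in $r,s,t$, and the left side does not involve $r$. Both sides thus equal a constant $k^2>0$.

Let $\varphi'(t)=E[Z'(t)^2]^{1/2}>0$, and use $\varphi$ as the time parameter. Then $1-c(r,t)^2\sim(r-t)^2$ as $r\to t$. Letting $r\to t$ in \eqref{dst} gives $d(s,t)=(\partial_t\theta)^2$, where $\theta=\arccos c(s,t)$. Therefore
\[
(\partial_t\theta)^2=1-k^2\sin^2\theta,\qquad\theta(s,s)=0,\qquad\theta>0\ \text{ for }t>s.
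\]
It follows that $\theta=\am(t-s)$ for small $t-s>0$. Hence $c(s,t)=\cn(t-s)$ there, and everywhere by analyticity. Finally $c^2<1$ off the diagonal, while $\cn^2L=1$ if $k\ne1$. So $\varphi(U)$ has length at most $L$. \qed

\section{Proof of Theorem \ref{thm:heights} and Corollary \ref{cor:persistence}}

\begin{proof}[Proof of Theorem \ref{thm:heights}]
Let $h$ be a bounded measurable function with compact support in $[0,H/2)$, and put $p=h(0)$. Let
\[
\mathcal G(h)=E\prod(1-h(\Im z)),
\]
the product being over the zeros in $I\cup S_+$. With $r_\omega=\sech\omega H$, define
\[
d_\omega(h)=1-r_\omega\Big(2p-p^2+\int_0^{H/2}2\omega\sinh(2\omega y)\,h(y)\,dy\Big).
\]
For $\omega>0$, this is the expectation of the variable that equals $(1-p)^2$ when $\eta_\omega=0$ and $1-h(\eta_\omega)$ otherwise. It therefore suffices to prove
\begin{equation}\label{gen}
\mathcal G(h)=(1-p)^\chi\prod_{\omega\in\Lambda_+}d_\omega(h).
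\end{equation}

By Theorem \ref{thm:main}, $\mathcal G(\lambda h)$ is the Fredholm Pfaffian $P(\lambda)$ of (P3) for the measure
\[
dx\,\nu_0(dy),\qquad x\in I,\qquad\nu_0=\frac p\pi\,\delta_0+\frac{h(y)\,dy}{\pi\ii}.
\]
From \eqref{fourier} and the Fourier series of $\sgn$ we have
\[
A(u)=\frac\pi L\sum_{\omega\in\Lambda\setminus\{0\}}\frac{1-r_\omega}{\ii\omega}\,e^{\ii\omega u}\qquad(|u|<L).
\]
Consequently
\[
\KK(x+\ii y,x'+\ii y')=\frac1L\sum_{\omega\in\Lambda}e^{\ii\omega(x-x')}\KK_\omega(y,y'),
\]
where, for $\omega\ne0$,
\begin{gather*}
\KK_\omega(y,y')=\frac{\pi r_\omega}{\ii\omega}\,e_\omega(y)\,e_{-\omega}(y')^{\mathrm t}-\frac{\pi}{\ii\omega}\,\mathbf 1_{\{y=y'=0\}}\begin{pmatrix}0&0\\0&1\end{pmatrix},\\
e_\omega(0)=\begin{pmatrix}\ii\omega\\1\end{pmatrix},\qquad e_\omega(y)=\ii\omega\begin{pmatrix}e^{-\omega y}\\e^{\omega y}\end{pmatrix}\quad(y>0).
\end{gather*}

The Hilbert--Schmidt operator with kernel $T=\KK J^{-1}$ is thus the direct sum of the finite rank operators $T_\omega$ with kernels $\KK_\omega J^{-1}$, integrated against $\nu_0$. For $n\ge2$, the $n$th integral in (P3) is $\sum_\omega\tr T_\omega^n$. The same holds for $n=1$, because the diagonal entries of the matrix $T$ do not involve $A$ and have absolutely convergent Fourier series. Hence, for small $\lambda$,
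\begin{equation}\label{square}
\mathcal G(\lambda h)^2=\prod_{\omega\in\Lambda}\det(1-\lambda T_\omega).
\end{equation}

We claim that $\det(1-T_\omega)=d_\omega(h)$. For $\omega\ne0$, the operator $T_\omega$ is the sum of a rank one operator and the operator
\[
\mathsf N=-\frac{p}{\ii\omega}\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
acting at $y=0$. Since $\mathsf N^2=0$,
\[
\det(1-T_\omega)=1-\frac{\pi r_\omega}{\ii\omega}\int e_{-\omega}^{\mathrm t}J^{-1}(1+\mathsf N)e_\omega\,d\nu_0.
\]
The integrand is $\ii\omega(2-p)$ at $y=0$ and $-2\omega^2\sinh2\omega y$ for $y>0$. This proves the claim for $\omega\neq0$.

The frequency $\omega=0$ occurs only if $k<1$. The real--real, real--complex, complex--real and complex--complex blocks of $\KK_0J^{-1}$ are, in that order,
\[
\pi\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\pi\begin{pmatrix}0&0\\-1&1\end{pmatrix},\qquad\pi\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad0.
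\]
The product of the second and third blocks is zero. So $\det(1-T_0)=(1-p)^2=d_0(h)$.

Apply the claim to $\lambda h$, and note that $d_{-\omega}=d_\omega$. Taking square roots in \eqref{square} gives \eqref{gen} with $\lambda h$ in place of $h$, for small $\lambda$. Both sides are entire in $\lambda$, so we may put $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:persistence}]
Up to a scaling of time, the process is $X_k$ with $k=1/\kappa$. The nome of $\kappa$ is $q=e^{-2\pi H/L}$. By Theorem \ref{thm:heights}, the probability in question is
\[
\Pi=\prod_{\omega\in\Lambda_+}(1-\sech\omega H)=\prod_{j\ge1}\frac{(1-q^{j-1/2})^2}{1+q^{2j-1}}.
\]
We use the classical products \cite[Ch.~21]{WW}
\[
\prod_{j\ge1}(1-q^{2j-1})^{24}=\frac{16q(1-\kappa^2)^2}{\kappa^2},\qquad\prod_{j\ge1}(1+q^{2j-1})^{24}=\frac{16q}{\kappa^2(1-\kappa^2)}.
\]
By Landen's transformation, the nome $q^{1/2}$ belongs to the modulus $2\sqrt\kappa/(1+\kappa)$. The first product then gives
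\[
\prod_{j\ge1}(1-q^{j-1/2})^{48}=\frac{16q(1-\kappa)^8}{\kappa^2(1+\kappa)^4}.
\]
Dividing by the second product, we obtain $\Pi^{24}=(1-\kappa)^9/(1+\kappa)^3$.
\end{proof}

\end{document}
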